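\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bS{{\mathbb S}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\bx{{\mathbf x}}
\newcommand\one{{\mathbf 1}}
\newcommand\wO{\widetilde\Omega}
\newcommand\cDiv{{\mathcal D}iv}
\newcommand\cExt{{\mathcal E}xt}
\newcommand\cHom{{\mathcal H}om}
\newcommand\ob{{\rm ob}}
\newcommand\oob{\overline{\rm ob}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
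\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[Slab periods]{Slab periods and the smoothing component
of a $K$-trivial polync variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a proper $K$-trivial variety that is locally a product of normal crossing varieties. Engel showed that $X$ has a multiparameter smoothing with smooth total space if it is colorable and $d$-semistable. We prove that such a smoothing exists if and only if $\cT^1_X$ is globally generated. The Kuranishi space then has exactly one smoothing component. This component is smooth, and is cut out by the periods of explicit ``slab classes''. The same equations define a smooth component whenever $\cT^1_X$ has one section transverse to the strata. The key point is a formula identifying obstructions with periods, which replaces the logarithmic Bogomolov--Tian--Todorov theorem.
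\end{abstract}

\maketitle
\tableofcontents

\section{Polync varieties and regular smoothings}

\begin{definition}
Following \cite{engel}, an analytic space is {\it polync} if every point has a neighborhood of the form
\begin{equation}\label{chart}
U=\{\bx_i=0,\ i\in I\},\qquad \bx_i\coloneqq x_{i1}\cdots x_{im_i},\quad m_i\geq 2,
\end{equation}
where the $x_{ij}$ are part of a coordinate system on a polydisk centered at that point. In this paper, a {\it polync variety} is a compact, connected, polync space whose irreducible components are bimeromorphic to K\"ahler manifolds, for instance algebraic.
\end{definition}

Throughout, $X$ is a polync variety of dimension $n$, with the analytic topology.

The closed strata of $U$ are the subspaces $U_\sigma=\{x_{ij}=0: i\in I,\ j\in\sigma_i\}$, where $\emptyset\neq\sigma_i\subset\{1,\dots,m_i\}$. Those of codimension $q$ correspond to the $q$-dimensional faces of a product of simplices, called a polysimplex. Put
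$$\textstyle U_{ij}=U\cap\{x_{ij}=0\},\qquad D_i=\bigcup_{j\neq l}U_{ij}\cap U_{il}.$$
The face poset of a polysimplex determines its factors. So these subspaces are independent of the coordinates, up to relabeling.

\begin{definition}
The {\it unfolded singular locus} $\nu\colon D\to X$ is the finite map given locally by $\bigsqcup_i D_i\to U$. Let $X^{[q]}$ and $D^{[q]}$ be the compact manifolds which are locally the disjoint unions of the closed strata of codimension $q$ in $X$ and in $D$.
\end{definition}

\begin{proposition}[{cf.~\cite[Prop.~1.12]{engel}}]
The sheaf $\cT^1_X=\cExt^1(\Omega^1_X,\cO_X)$ equals $\nu_*\cL$ for a line bundle $\cL$ on $D$.
\end{proposition}

\begin{proof}
On $U$ it is the cokernel of the Jacobian matrix of the $\bx_i$, which is $\bigoplus_i\cO_{D_i}$. The $i$th summand is intrinsic, being the subsheaf of sections supported on $D_i$.
\end{proof}

Let $\Def_X$ be the Kuranishi germ. We embed it in its tangent space $\bT^1=\Ext^1(\Omega^1_X,\cO_X)$, which sits in an exact sequence
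$$0\to H^1(\Theta_X)\to \bT^1\to H^0(\cT^1_X).$$
The image of a first-order deformation in $H^0(\cT^1_X)$ is its {\it local class}. The deformation $\{\bx_i=\lambda f_i\}$ over $\bC[\lambda]/(\lambda^2)$ has local class $(f_i|_{D_i})_i$. The local classes of a deformation over a germ $B$ are those of the tangent vectors to $B$.

\begin{definition}
A section $\xi\in H^0(\cT^1_X)=H^0(D,\cL)$ is {\it transverse} if its pullback to every $D^{[q]}$ is transverse to the zero section.
\end{definition}

This extends the sch\"on sections of \cite{ffr}. The non-transverse sections form a closed analytic subset of $H^0(\cT^1_X)$, so the transverse ones form a connected open set. By Bertini's theorem, any subspace that generates $\cL$ contains a transverse section.

\begin{definition}
A {\it smoothing} of $X$ is a flat proper deformation $\pi\colon\cX\to B$ over a smooth germ, whose general fiber is smooth. It is {\it regular} if $\cX$ is smooth.
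\end{definition}

\begin{proposition}\label{regular}
A deformation of $X$ over a smooth germ is a regular smoothing if and only if its local classes generate the $\cO_X$-module $\cT^1_X$.
\end{proposition}

\begin{proof}
The total space has local equations $\bx_i=g_i(x,u)$ with $g_i(x,0)=0$. Their differentials at the center of the chart are the rows of $-(\partial g_i/\partial u_a)$. These are independent exactly when the local classes generate $\cT^1_X$ there. If the total space is smooth, so is the general fiber, by Sard's theorem.
\end{proof}

\begin{example}
A coloring of $X$ in the sense of \cite{engel} is a locally constant function on $D$ which is injective on the fibers of $\nu$. A colored $X$ is $d$-semistable when $\cL\simeq\cO_D$. Together, these two conditions make $\cT^1_X$ a direct sum of structure sheaves of subvarieties, hence globally generated.
\end{example}

By Proposition \ref{regular}, a regular smoothing can exist only if $\cT^1_X$ is globally generated. We will prove the converse for $K$-trivial $X$ (Corollary \ref{iff}). It follows from an unobstructedness theorem that requires neither a coloring nor $d$-semistability (Theorem \ref{main}). The uniqueness of the smoothing component is Theorem \ref{unique}.

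\section{Slab classes}

In this section $\xi$ is a transverse section, with zero locus $Z\subset D$. We write $Z^{[q]}$ for its zero locus on $D^{[q]}$. In a chart (\ref{chart}) we represent $\xi$ by ambient functions $f_i$. For any one index $i$, we may assume that $f_i$ is a unit or one of the coordinates other than the $x_{lj}$.

\begin{definition}
Let $\Lambda_i$ be the cokernel of $\bZ_U\to\bigoplus_j\bZ_{U_{ij}}$, with its generators $e_{ij}$. It is supported on $D_i$, and the $\Lambda_i$ glue to a sheaf $\Lambda$ on $D$. Restrict $\Lambda$ to $D\setminus Z$, extend by zero to $D$, and push forward to $X$. The result is the {\it slab sheaf} $\Lambda_\xi$.
\end{definition}

We first put a mixed Hodge structure on its cohomology. Let $\epsilon$ denote the rank one $\bQ$-local system of orientations of the face attached to a stratum. We omit pushforwards to $X$ from the notation. The cellular cochain complexes of the polysimplices form a resolution $\cS^\bullet$ of $\bQ_X$, with
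$$\cS^q=\epsilon_{X^{[q]}}.$$
For a polysimplex $\prod_l P_l$, the faces attached to strata of $D_i$ span the subcomplex $C^{\geq1}(P_i)\otimes\bigotimes_{l\neq i}C^\bullet(P_l)$. Its only cohomology is $C^0(P_i)/\bQ$, in degree one. Thus $\epsilon_{D^{[\bullet]}}$ resolves $\Lambda\otimes\bQ$. The shifted cone of restriction to $Z$ is then a resolution $\cS_\xi^\bullet$ of $\Lambda_\xi\otimes\bQ$, with
$$\cS_\xi^q=\epsilon_{D^{[q]}}\oplus\epsilon_{Z^{[q-1]}}.$$
The sheaves $\cS^q$ and $\cS^q_\xi$ live on manifolds of dimension $n-q$ and $n-1-q$.

Tensor each term with the holomorphic $p$-forms of the manifold on which it lives. This gives complexes $\Omega^p(\cS^\bullet)$ and $\Omega^p(\cS_\xi^\bullet)$. Call their zeroth cohomology sheaves $\wO^p$ and $\cR^p$.

\begin{lemma}\label{monomial}
These two complexes have no other cohomology. Moreover:
\begin{enumerate}
\item $\wO^p=\Omega^p_X/{\rm torsion}$, and it is maximal Cohen--Macaulay.
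\item Locally, $\cR^p$ is generated by the sections $\eta\, e_{ij}$, where $\eta$ is an ambient $p$-form whose pullback to $\{f_i=0\}$ vanishes.
\item Locally, $\cR^0=\bigoplus_i f_i\cQ_i$, where $\cQ_i=(\bigoplus_j\cO_{U_{ij}})/\cO_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in a chart, and for $\cS_\xi^\bullet$ treat one index $i$ at a time. All the manifolds involved are then coordinate subspaces. By flatness of analytification, it suffices to consider polynomial forms.

To a monomial $p$-form $\eta$, attach the torus orbit on which the nonzero coordinates are exactly those occurring in $\eta$. The pullback of $\eta$ to a coordinate subspace is nonzero if and only if the subspace contains this orbit. So each complex is a direct sum over monomials, and the summand for $\eta$ is the complexified stalk of $\cS^\bullet$ or $\cS^\bullet_\xi$ along the orbit. Its cohomology is the stalk of $\bC_X$ or $\Lambda_\xi\otimes\bC$, in degree zero. This gives the exactness and the stated descriptions. Finally $\Omega^p(\cS^q)$ has depth at least $n-q$, so $\wO^p$ has depth $n$.
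\end{proof}

By the Poincar\'e lemma, $\wO^\bullet$ and $\cR^\bullet$ resolve $\bC_X$ and $\Lambda_\xi\otimes\bC$. The manifolds above and their double covers are bimeromorphic to K\"ahler manifolds, so they have Hodge decompositions \cite[5.22]{dgms}. Hence both resolutions define cohomological mixed Hodge complexes. By \cite[8.1.9]{hodge3}, $H^m(X,\bQ)$ carries a mixed Hodge structure with
\begin{equation}\label{mhs}
W_{m-q}={\rm im}\,H^m(\cS^{\geq q}),\qquad F^p=H^m(\wO^{\geq p}),\qquad \gr_F^p=H^{m-p}(\wO^p).
\end{equation}
The same holds for $H^m(\Lambda_\xi\otimes\bQ)$, with $\cS_\xi$ and $\cR$ in place of $\cS$ and $\wO$.

\begin{notation}
Set $A_k=\bC[\lambda]/(\lambda^{k+1})$. For a deformation $X_k$ over $A_k$, let $\cO_k$ be its structure sheaf, $\cK_k$ its sheaf of total quotient rings, and $\cDiv_k=\cK_k^*/\cO_k^*$. Put $\cK=\cK_0$. Let $\one_{ij}\in\cK_k$ be the idempotent equal to $1$ on the branches in $U_{ij}$ and to $0$ on the others.
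\end{notation}

\begin{proposition}\label{divisors}
Let $k\geq0$. A deformation $X_{k+1}$ of an open subset of $X$, with local class $\xi$, canonically determines a homomorphism $\delta_k\colon\Lambda_\xi\to\cDiv_k$ on that subset, compatibly with truncation. The map $\delta_0$ depends only on $\xi$. If $k\geq1$ and two liftings of $X_k$ differ locally by $\theta\in\cT^1_X$, the quotient of their maps $\delta_k$ is
\begin{equation}\label{difference}
e_{ij}\mapsto 1+\lambda^k(\theta_i/f_i)\one_{ij}.
\end{equation}
\end{proposition}

\begin{proof}
Write the equations as $\bx_i=\lambda g_i$ with $g_i\equiv f_i \bmod\lambda$. Near a point of $D_i\setminus Z$, the function $g_i$ is a unit, so $\lambda\in(x_{ij})$. Thus $x_{ij}$ generates the ideal of the reduced subspace $U_{ij}\subset X_{k+1}$, and is intrinsic up to a unit. Define
\begin{equation}\label{tij}
t_{ij}=(1-\one_{ij})\,x_{ij}+\one_{ij}\,\frac{g_i}{\prod_{l\neq j}x_{il}}\in\cK_k^*.
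\end{equation}
On the smooth locus of $X$, this is $x_{ij}$ off $U_{ij}$ and $x_{ij}/\lambda$ on $U_{ij}$; the latter is well defined in $\cO_k$ by flatness. So the class of $t_{ij}$ in $\cDiv_k$ is intrinsic. It is supported on $U_{ij}$, and $\prod_jt_{ij}=g_i$ is a unit. Hence $e_{ij}\mapsto t_{ij}$ defines $\delta_k$.

First-order deformations with the same local class are locally isomorphic, which gives the claim about $\delta_0$. Replacing $g_i$ by $g_i+\lambda^k\theta_i$ in (\ref{tij}) gives (\ref{difference}).
\end{proof}

\begin{definition}
Compose $\delta_0$ with the coboundary for $\cDiv_0$ and that of the exponential sequence:
$$c_\xi\colon H^{n-2}(\Lambda_\xi)\to H^{n-2}(\cDiv_0)\to H^{n-1}(\cO_X^*)\to H^n(X,\bZ).$$
The {\it slab classes} are the elements of $N\coloneqq{\rm im}(c_\xi\otimes\bQ)\subset H^n(X,\bQ)$.
\end{definition}

\begin{example}
Let $X$ be a $d$-semistable polysnc Type III K3 surface, colored by the connected components of $D$. The indicator functions of the slabs of \cite[Def.~3.7]{engel} span $H^0(\Lambda_\xi)$, and $c_\xi$ sends them to the classes denoted $\xi_G$ there, up to sign. Their periods detect $d$-semistability \cite[Prop.~3.10]{engel}. This case is the model for our construction.
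\end{example}

\begin{proposition}\label{constant}
The subspace $N$ is independent of the transverse section $\xi$.
\end{proposition}

\begin{proof}
Let $V$ be the connected manifold of transverse sections, and $p\colon X\times V\to V$ the projection. Apply the construction of $\delta_0$ to the tautological section on $X\times V$. We get a sheaf $\Lambda_V$ and a map $R^{n-2}p_*(\Lambda_V\otimes\bQ)\to R^np_*\bQ$. The functions (\ref{tij}) restrict to the fibers of $p$, so the stalk of this map at $\xi$ is $c_\xi$.

The manifolds in the resolution of $\Lambda_V\otimes\bQ$ are smooth and proper over $V$, so the source is a local system. The target is constant. Hence the image is constant.
\end{proof}

\begin{proposition}\label{hodge}
The map $c_\xi$ is a morphism of mixed Hodge structures of type $(1,1)$. In particular, $N\subset F^1H^n(X)$.
\end{proposition}

\begin{proof}
We begin with $W$. The map $c_\xi$ comes from a morphism $\cS^\bullet_\xi\to\cS^\bullet[2]$ in the derived category. By (\ref{mhs}), it suffices to show that every morphism $\cS_\xi^{\geq q}\to\cS^{<q}[2]$ vanishes. This follows once we know
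$$\Ext^{a-b+2}(\cS_\xi^a,\cS^b)=0\quad\textrm{for }a>b.$$
Locally, these two sheaves are sums of constant sheaves on coordinate subspaces $S'$ and $S$, of dimensions $n-1-a$ and $n-b$. The complex $R\cHom(\bQ_{S'},\bQ_S)$ is concentrated in degree $2\,{\rm codim}(S\cap S',S)$. This degree is at least $2(a-b+1)>a-b+2$, as needed.

Now consider $F$. Let $\cM^p$ be the sheaf of meromorphic $p$-forms on $X$, and put $\cP^p=\cM^p/\wO^p$. By Lemma \ref{monomial}(1), $\cP^p$ has no nonzero section supported in codimension $\geq2$. We claim that
$$\rho\colon\cR^p\to\cP^{p+1},\qquad \eta\,e_{ij}\mapsto\eta\wedge d\log t_{ij}$$
is well defined on the generators of Lemma \ref{monomial}(2). Here $t_{ij}$ is given by (\ref{tij}) with $g_i=f_i$, also near $Z$. It suffices to check the claim outside codimension two.

Away from $D_i$, the section $\eta\,e_{ij}$ is zero. There $t_{ij}$ is a unit or a unit times $f_i$. Since $\eta\wedge d\log f_i$ is holomorphic, the image is zero too. At a general point of $D_i$, only two of the $x_{ij}$ vanish, say $x_{i1}$ and $x_{i2}$. There $\cR^p=\Omega^p_D\cdot e_{i1}$ and $e_{i2}=-e_{i1}$, the product $t_{i1}t_{i2}$ is a unit, and $t_{i1}$ is intrinsic up to a unit. If $\eta$ pulls back to zero on $D$, then $\eta\wedge d\log t_{i1}$ is holomorphic on both branches and pulls back to zero on $D$. So it lies in $\wO^{p+1}$. This proves the claim.

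The map $\rho$ commutes with $d$, and restricts to $d\log\circ\,\delta_0$ on $\Lambda_\xi$. Also, $d\log$ maps the exact sequence $\cO_X^*\to\cK^*\to\cDiv_0$, placed in degree one, to the exact sequence of complexes $\wO^\bullet\to\cM^\bullet\to\cP^\bullet$. On the first terms it induces $\pm2\pi\sqrt{-1}$ times the exponential coboundary. So, up to this factor, $c_\xi$ is the composite
$$H^{n-2}(\cR^\bullet)\xrightarrow{\ \rho\ }H^{n-1}(\cP^\bullet)\to H^n(\wO^\bullet).$$
This sends $H^{n-2}(\cR^{\geq p})$ into $H^n(\wO^{\geq p+1})$.
\end{proof}

Formula (\ref{difference}) suggests the pairing $\cT^1_X\otimes\Lambda_\xi\to\cK/\cO_X$ given by $\theta\otimes e_{ij}\mapsto(\theta_i/f_i)\one_{ij}$. It induces
$$\langle\ ,\ \rangle\colon H^1(\cT^1_X)\times H^{n-2}(\Lambda_\xi\otimes\bC)\to H^{n-1}(\cK/\cO_X)\to H^n(\cO_X).$$

\begin{proposition}\label{duality}
If $\omega_X\simeq\cO_X$, this pairing identifies $H^1(\cT^1_X)$ with the dual of $\gr_F^0H^{n-2}(\Lambda_\xi\otimes\bC)$.
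\end{proposition}

\begin{proof}
The module $\cO_{U_{ij}}$ is maximal Cohen--Macaulay over the Gorenstein ring $\cO_U$, and its dual is the ideal $(\bx_i/x_{ij})$. Dualize the sequence defining $\cQ_i$. The only nonzero $\cExt$ sheaf is
$$\cExt^1(\cQ_i,\cO_U)=\cHom(\cQ_i,\cK/\cO_U)\simeq\cO_U/(\bx_i/x_{ij})_j=\cO_{D_i},$$
and it is generated by the inclusion $e_{ij}\mapsto\one_{ij}$. By Lemma \ref{monomial}(3), multiplication by $\theta/\xi$ therefore defines an isomorphism
$$\cT^1_X\simeq\cHom(\cR^0,\cK/\cO_X)\simeq R\cHom(\cR^0,\cO_X)[1],$$
compatible with the pairing on $\Lambda_\xi$. By Serre duality, $H^1(\cT^1_X)$ is dual to $H^{n-2}(\cR^0)=\gr^0_FH^{n-2}(\Lambda_\xi\otimes\bC)$.
\end{proof}

\section{Obstructions via periods}

From now on $\omega_X\simeq\cO_X$, except in Corollary \ref{fano}. The first lemma goes back to Du Bois and Jarraud \cite{dj}.

\begin{lemma}\label{dubois}
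For a deformation $X_A$ over an Artinian local algebra $A$, the maps $H^m(X,A)\to H^m(\cO_{X_A})$ are surjective. Hence, for any deformation $\pi\colon\cX\to B$ over a germ, the sheaves $R^m\pi_*\cO_\cX$ are free and commute with base change.
\end{lemma}

\begin{proof}
The case $A=\bC$ is (\ref{mhs}), as $\wO^0=\cO_X$. The general case follows by induction on the length of $A$, comparing long exact sequences. So all the maps $H^m(\cO_{X_A})\to H^m(\cO_X)$ are surjective, and the base change theorem applies.
\end{proof}

\begin{definition}
The {\it period} $\per(\gamma)$ of $\gamma\in H^n(X,\bC)=(R^n\pi_*\bC)_0$ is its image in $(R^n\pi_*\cO_\cX)_0\simeq\cO_{B,0}$.
\end{definition}

It vanishes at the origin exactly when $\gamma\in F^1$. By Lemma \ref{monomial}(1), we have $R\cHom(\wO^1,\cO_X)=\Theta_X$. So $H^m(\Theta_X)$ is dual to $H^{n-m}(\wO^1)$.

\begin{lemma}\label{derivative}
Up to sign, the pairing $(v,\gamma)\mapsto d\per(\gamma)(v)$ on $H^1(\Theta_X)\times F^1H^n(X)$ is the duality between $H^1(\Theta_X)$ and $\gr^1_FH^n(X)$.
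\end{lemma}

\begin{proof}
We have $F^1H^n(X)=H^{n-1}(\cO_X/\bC)$, and the projection to $\gr_F^1$ is induced by $d$. Glue $X_1$ from trivial deformations by a cocycle $1+\lambda v_{ab}$. The image of $\gamma$ in $H^n(\cO_1)$ is $\pm\lambda$ times its coboundary for the sequence
$$0\to\cO_X\xrightarrow{\lambda}\cO_1/\bC\to\cO_X/\bC\to0.$$
This sequence is locally split, with cocycle $v_{ab}\circ d$.
\end{proof}

For $k\geq1$, let $\ob(X_k)\in\Ext^2(\Omega^1_X,\cO_X)$ be the obstruction to lifting $X_k$ to $A_{k+1}$. Its image $\oob(X_k)\in H^1(\cT^1_X)$ is the class of the cocycle of differences of local liftings. The next argument uses the $T^1$-lifting technique of Ran and Kawamata \cite{ran,kawamata}, in the manner of Namikawa and Friedman for isolated singularities \cite{namikawa,friedman25}.

\begin{proposition}\label{local}
The map $\bT^1\to H^0(\cT^1_X)$ is surjective, and $\oob(X_k)=0$ implies $\ob(X_k)=0$.
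\end{proposition}

\begin{proof}
Put $\Omega_k=\Omega^1_{X_k/A_k}$, which is flat over $A_k$ since $X$ is a reduced local complete intersection. We claim that
\begin{equation}\label{lift}
H^{n-2}(\Omega_k)\to H^{n-2}(\wO^1)\quad\textrm{is surjective for all }k\geq0.
\end{equation}
By Lemma \ref{dubois}, $H^{n-1}(\cO_k/A_k)$ injects into $H^n(X,A_k)$. So multiplication by $\lambda$ is injective from $H^{n-1}(\cO_{k-1}/A_{k-1})$ to $H^{n-1}(\cO_k/A_k)$. Hence $H^{n-2}(\cO_k/A_k)$ surjects onto $H^{n-2}(\cO_X/\bC)=F^1H^{n-1}(X)$. Applying $d$ and using (\ref{mhs}) proves (\ref{lift}).

Consider the exact sequence
$$\bT^1\to H^0(\cT^1_X)\to H^2(\Theta_X)\to\Ext^2(\Omega^1_X,\cO_X)\to H^1(\cT^1_X).$$
Its third arrow is dual to (\ref{lift}) for $k=0$, hence injective. This gives the first assertion.

The homomorphism $A_{k+1}\to A_k[\varepsilon]/(\varepsilon^2)$, $\lambda\mapsto\lambda+\varepsilon$, sends $\lambda^{k+1}$ to $(k+1)\lambda^k\varepsilon$. By functoriality of obstructions, $(k+1)\,\ob(X_k)=\pm\partial\kappa$. Here $\kappa\in\Ext^1(\Omega_k,\cO_{k-1})$ is the Kodaira--Spencer class, and $\partial$ is the coboundary for $0\to\cO_X\to\cO_k\to\cO_{k-1}\to0$. For $\beta\in H^{n-2}(\Omega_k)$ we have
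$$(\partial\kappa)\circ\beta=\partial(\kappa\circ\beta)=0,$$
because $H^{n-1}(\cO_k)\to H^{n-1}(\cO_{k-1})$ is surjective. If $\oob(X_k)=0$, then $\ob(X_k)$ lies in $H^2(\Theta_X)$. By (\ref{lift}) it annihilates the dual space $H^{n-2}(\wO^1)$, so it is zero.
\end{proof}

The remaining part of the obstruction is a period.

\begin{proposition}\label{formula}
Let $k\geq1$, and suppose the local class $\xi$ of $X_k$ is transverse. For every $\alpha\in H^{n-2}(\Lambda_\xi\otimes\bC)$,
$$2\pi\sqrt{-1}\,\per(c_\xi\alpha)=\pm\lambda^k\,\langle\oob(X_k),\alpha\rangle\quad\textrm{in }H^n(\cO_k)\simeq A_k.$$
\end{proposition}

\begin{proof}
We may take $\alpha$ integral. Proposition \ref{divisors} gives a global map $\delta_{k-1}$. Let $e\in H^{n-1}(\cO_{k-1}^*)$ be the coboundary of $\delta_{k-1}\alpha$. Its image in $H^n(X,\bZ)$ is $c_\xi\alpha$. Let $o\in H^n(\cO_X)$ be the obstruction to lifting $e$ to $H^{n-1}(\cO_k^*)$. The coboundary for
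$$0\to2\pi\sqrt{-1}\,\bZ\oplus\lambda^k\cO_X\to\cO_k\xrightarrow{\exp}\cO_{k-1}^*\to0$$
sends $e$ to $(2\pi\sqrt{-1}\,c_\xi\alpha,\lambda^ko)$. So $2\pi\sqrt{-1}\per(c_\xi\alpha)+\lambda^ko=0$ in $H^n(\cO_k)$.

To compute $o$, use the diagram with short exact rows and columns
$$\begin{array}{ccccc}
\cO_X&\to&\cO_k^*&\to&\cO_{k-1}^*\\
\downarrow&&\downarrow&&\downarrow\\
\cK&\to&\cK_k^*&\to&\cK_{k-1}^*\\
\downarrow&&\downarrow&&\downarrow\\
\cK/\cO_X&\to&\cDiv_k&\to&\cDiv_{k-1},
\end{array}$$
where the left horizontal arrows are $g\mapsto1+\lambda^kg$. Local liftings of $X_k$ give local lifts of $\delta_{k-1}$ to $\cDiv_k$, whose differences are given by (\ref{difference}). So the coboundary of $\delta_{k-1}\alpha$ along the bottom row is $\pm\,\oob(X_k)\cup\alpha$. The horizontal and vertical coboundaries anticommute, whence $o=\pm\langle\oob(X_k),\alpha\rangle$.
\end{proof}

\begin{theorem}\label{main}
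Let $X$ be a polync variety with $\omega_X\simeq\cO_X$, and suppose that $\cT^1_X$ has a transverse section. Let $C\subset\Def_X$ be the closed subspace defined by the periods of the slab classes.
\begin{enumerate}
\item $C$ is smooth, and is an irreducible component of $\Def_X$.
\item There is an exact sequence
$$0\to\big(\gr_F^1(H^n(X)/N)\big)^\vee\to T_0C\to H^0(\cT^1_X)\to0.$$
\item If a deformation of $X$ over a smooth germ has a transverse local class, then any classifying map for it factors through $C$.
\item $C$ contains a smooth germ $B$ with $T_0B\xrightarrow{\sim}H^0(\cT^1_X)$, over which every line bundle on $X$ extends.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove (3). The tangent vectors with transverse local class form a nonempty open set. Along a line in such a direction, every truncation $X_k$ lifts. So the slab periods vanish on this line to all orders, by Propositions \ref{constant} and \ref{formula}. Hence they vanish identically.

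We use Deligne's functorial splitting $\bigoplus I^{p,q}$ of a mixed Hodge structure \cite[1.2.11]{hodge2}. Put $I^p=\bigoplus_qI^{p,q}$, which maps isomorphically onto $\gr_F^p$. Let $G$ be a subspace with
$$I^1N\subset G\subset I^1H^n(X),$$
and let $C_G\subset\Def_X$ be defined by the periods of $G$. By Lemma \ref{derivative}, $d\per\colon H^1(\Theta_X)\to G^\vee$ is surjective. With Proposition \ref{local}, this gives an exact sequence
\begin{equation}\label{tangent}
0\to G^\perp\to T_0C_G\to H^0(\cT^1_X)\to0,
\end{equation}
where $G^\perp\subset H^1(\Theta_X)$ is the annihilator of $G$.

We claim that for $k\geq1$, an $A_k$-point of $C_G$ with transverse local class $\xi$ lifts to an $A_{k+1}$-point of $C_G$. If $\alpha\in I^0H^{n-2}(\Lambda_\xi\otimes\bC)$, then $c_\xi\alpha\in I^1N\subset G$ by Propositions \ref{constant} and \ref{hodge}. So $\langle\oob(X_k),\alpha\rangle=0$ by Proposition \ref{formula}. Then $\oob(X_k)=0$ by Proposition \ref{duality}, and $\ob(X_k)=0$ by Proposition \ref{local}. By versality, the point lifts to an $A_{k+1}$-point of $\Def_X$. The periods of $G$ there are multiples of $\lambda^{k+1}$. We cancel them by adding $\lambda^{k+1}v$ for a suitable $v\in H^1(\Theta_X)$. This proves the claim.

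Suppose $C_G$ is singular, and embed it in $T_0C_G$. Choose a nonzero element of its ideal of least order $k+1\geq2$, with initial form $p$. By (\ref{tangent}), there is a vector $w\in T_0C_G$ with transverse local class and $p(w)\neq0$. Then $\lambda w$ is an $A_k$-point of $C_G$ which does not lift, contrary to the claim. Thus $C_G$ is smooth, and $C_G\subset C$ by (3).

For $G=I^1N$ the inclusion $C\subset C_G$ is clear. So $C=C_G$ is smooth, and (\ref{tangent}) gives (2).

Suppose $C$ lies in an irreducible component $C'$ of larger dimension. The tangent cone of $C'$ has pure dimension $\dim C'$, and its vectors with transverse local class form a nonempty open subset. Each of them lifts to $A_2$, so lies in $T_0C$ by Proposition \ref{formula} with $k=1$. This contradiction proves (1).

For (4), take $G=I^1H^n(X)$ and $B=C_G$. Then $G^\perp=0$. Let $M$ be a line bundle on $X$. Cup product with $c_1(M)$ is a morphism of mixed Hodge structures of type $(1,1)$: it acts on the cohomology of each $\cS^{\geq q}$, and $c_1(M)\in F^1$ via $d\log$. So the periods of $c_1(M)\cup I^0H^{n-2}(X)$ vanish on $B$. The classes in $I^0H^{n-2}(X)$ generate $R^{n-2}\pi_*\cO_\cX$, which is dual to $R^2\pi_*\cO_\cX$ under cup product. Hence $c_1(M)$ maps to zero in $(R^2\pi_*\cO_\cX)_0$. Since $(R^1\pi_*\cO_\cX)_0\to H^1(\cO_X)$ is surjective, the exponential sequence shows that $M$ extends.
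\end{proof}

In particular, under these hypotheses $\Def_X$ is smooth if and only if $\gr^1_FN=0$.

\begin{corollary}\label{iff}
A polync variety $X$ with $\omega_X\simeq\cO_X$ has a regular smoothing if and only if $\cT^1_X$ is globally generated. In that case, the family over $C$ is a regular smoothing with trivial relative dualizing sheaf. If $X$ is also projective, it has a projective regular smoothing.
\end{corollary}

\begin{proof}
If $\cT^1_X$ is globally generated, so is $\cL$, and transverse sections exist. Apply Proposition \ref{regular} to the germs $C$ and $B$ of Theorem \ref{main}. Over $B$, an ample line bundle extends and remains relatively ample. By Lemma \ref{dubois}, $h^0(\omega_{X_b})=h^n(\cO_{X_b})$ is constant, so a generator of $\omega_X$ extends over $C$. The converse is Proposition \ref{regular}.
\end{proof}

\begin{corollary}\label{fano}
Let $X$ be a polync variety with $\omega_X^{-1}$ semiample. Then $X$ has a regular smoothing if and only if $\cT^1_X$ is globally generated.
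\end{corollary}

\begin{proof}
Only sufficiency needs proof. Choose $m\geq4$ and $s\in H^0(\omega_X^{-m})$ transverse to zero on every $X^{[q]}$. Form the $\bP^{m-1}$-bundle over $X$ with coordinates $y_1,\dots,y_{m-1}\in\cO(1)$ and $y_0\in\cO(1)\otimes\omega_X$. Its dualizing sheaf is $\cO(-m)$. Let $p\colon X'\to X$ be the hypersurface
$$y_1^m+\cdots+y_{m-1}^m+s\,y_0^m=0.$$
Then $\omega_{X'}\simeq\cO_{X'}$. Near its zeros, $s$ is a coordinate on the smooth factor of (\ref{chart}). So $p$ is locally the product of a map of manifolds with the identity of a polync germ. Hence $X'$ is a polync variety, and the natural map $\cT^1_{X'}\to p^*\cT^1_X$ is an isomorphism. By Corollary \ref{iff}, $X'$ has a regular smoothing.

The fibers of $p$ are hypersurfaces of dimension at least two, so $p_*\cO_{X'}=\cO_X$ and $R^1p_*\cO_{X'}=0$. Pushing forward structure sheaves therefore gives a formal deformation of $X$ over the same base. Its local classes pull back to those of the smoothing of $X'$, so they generate $\cT^1_X$. By \cite{artin}, its classifying map to $\Def_X$ agrees to first order with a convergent one. Now use Proposition \ref{regular}.
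\end{proof}

When $\cL$ is trivial, we recover the formal semistable smoothings of \cite{engel}, and we see exactly what colorability contributes.

\begin{corollary}\label{dss}
Suppose $\omega_X\simeq\cO_X$ and $\cL\simeq\cO_D$. Let $S$ be the set of connected components of $D$, and let $s(i)\in S$ be the one containing $D_i$. Then $X$ has a smoothing, and a formal deformation over $\bC[[u_s]]_{s\in S}$ given locally, to each order, by $\bx_i=u_{s(i)}$. It has a regular smoothing if and only if it is colorable.
\end{corollary}

\begin{proof}
Trivializations $\xi_s$ of $\cL$ on the components form a basis of $H^0(\cT^1_X)$. They generate $\cT^1_X$ if and only if $i\mapsto s(i)$ is injective in each chart, which is colorability. Take dual coordinates $u_s$ on the germ $B$ of Theorem \ref{main}. Along the diagonal, the local equations are $\bx_i=\lambda g_i$ with $g_i$ a unit. Rescaling $x_{i1}$ removes $g_i$, so this is a smoothing.

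Suppose inductively that the equations modulo $(u)^{k+1}$ are $\bx_i=u_{s(i)}g_i$, where $g_i$ is a unit lifting $\xi_{s(i)}$. Modulo $(u)^{k+2}$ they acquire terms $\theta_i$ of degree $k+1$ in $u$, which matter only through their restrictions to $D_i$. Over $\{u_s=0\}$, at a general point of $D_i$ with $s(i)=s$, the term $\theta_i$ is the difference between our lifting and a trivial one. The latter is unique up to isomorphism, since automorphisms of trivial deformations lift. So these terms glue to a global section $p_s(u)\xi_s$. Replace $u_s$ by $u_s+p_s(u)$, and absorb the rest of $\theta_i$ into $g_i$. This completes the induction, and we rescale $x_{i1}$ as before.
\end{proof}

\begin{remark}
The smoothing component of a $d$-semistable normal crossing K3 surface is smooth by Friedman \cite[Thm.~5.10]{friedman}. Kawamata--Namikawa \cite{kn} smoothed $d$-semistable $K$-trivial varieties of higher dimension, under cohomological assumptions which were removed in \cite{clm,ffr,fp}. From these results, Engel \cite[Thm.~2.5, Cor.~2.6, Prop.~2.10]{engel} obtained a smooth component of $\Def_X$ carrying a regular smoothing, for colored, $d$-semistable, polync $X$. By Theorem \ref{main}(3), that component is $C$. First-order smoothings of polync varieties and their limiting mixed Hodge structures were studied earlier by Green--Griffiths \cite{gg}.

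Beyond the $d$-semistable case, the closest results are those of Felten--Filip--Ruddat \cite[Thms.~1.1, 1.7]{ffr} and Felten \cite{felten}. They smooth a normal crossing space with a sch\"on section $\xi$ of $\cT^1_X$, allow an effective anticanonical divisor, and treat certain toroidal crossing spaces. There $\xi$ is fixed, the smoothing is over a disk, and the total space is singular along the zeros of $\xi$. Theorem \ref{main} concerns flat deformations and realizes all sections at once over a smooth base, which is what makes the total space smooth. Tziolas \cite{tziolas} gave smoothing criteria under the assumption $H^1(\cT^1_X)=H^2(\Theta_X)=0$, which forces all of $\Def_X$ to be smooth. To our knowledge, Theorems \ref{main} and \ref{unique} and Corollary \ref{iff} are new already for normal crossing varieties that are not $d$-semistable.
\end{remark}

\section{Uniqueness of the smoothing component}

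An arbitrary smoothing need not have a transverse local class, so Theorem \ref{main}(3) does not apply to it. We will compare it topologically with a regular smoothing.

\begin{proposition}\label{vanish}
The slab classes restrict to zero on the smooth fibers of a regular smoothing.
\end{proposition}

\begin{proof}
The complement of the discriminant is connected. So it suffices to treat the restriction $\cY\to\Delta$ to a general line, whose local class $\xi$ is transverse. Let $\cO$ be the restriction of the sheaf $\cO_\cY$ to the subset $X$. As in Proposition \ref{divisors}, $e_{ij}\mapsto x_{ij}$ defines a map from $\Lambda_\xi$ to the cokernel of
\begin{equation}\label{units}
\cO^*\hookrightarrow\cO[1/\lambda]^*/\lambda^\bZ.
\end{equation}
So $\alpha\in H^{n-2}(\Lambda_\xi)$ gives a class $e\in H^{n-1}(\cO^*)$ which is killed by (\ref{units}). Sending $x_{ij}$ to $t_{ij}$ shows that $e$ lifts the coboundary of $\delta_0\alpha$. Thus $e$ maps to $c_\xi\alpha$ in $H^n(X,\bZ)$.

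Let $j\colon\cY_+\to\cY$ be the preimage of the positive real axis, and $\mathcal U$ its sheaf of continuous circle-valued functions. The map $\cO^*\to(j_*\mathcal U)|_X$, $g\mapsto g/|g|$, factors through (\ref{units}), so it kills $e$. Comparing exponential sequences, $c_\xi\alpha$ dies in $H^n(X,Rj_*\bZ)$. This group is the cohomology of a nearby fiber.
\end{proof}

The next argument uses a Sard theorem for almost critical values, an idea of Yomdin \cite{yomdin} which Donaldson \cite{donaldson} applied to approximately holomorphic sections. We prove the version we need from the basic properties of globally subanalytic sets \cite{dm}: definable choice, uniform piecewise monotonicity, generic differentiability, and the drop in dimension on passing to the frontier.

\begin{proposition}\label{isotopy}
Let $\pi\colon\cX\to B\subset\bC^r$ be a regular smoothing of $X$, and let $\cY\to\Delta$ be any smoothing over a disk with coordinate $t$. After shrinking $\Delta$, the identity of $X$ extends to a continuous map $\cY\to\cX$ which, for small $t>0$, embeds $Y_t$ as a submanifold isotopic to a smooth fiber of $\pi$.
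\end{proposition}

\begin{proof}
{\it Step 1: $C^\infty$ equations for $\cY$.} Near each point of $X$, the inclusion $X\subset\cX$ extends to a holomorphic embedding of $\cY$ in $\cX\times\Delta$ over $\Delta$. By flatness, the image is cut out by a holomorphic map $h$ to $\bC^r$ with $h\equiv\pi\bmod t$. Choose finitely many such embeddings covering $X$, with components $\iota_a$ in $\cX$, and corresponding cutoff functions $\chi_a\geq0$ on $\cX$ with $\sum\chi_a>0$ on $X$. Embed $\cX$ in a Euclidean space, with tubular retraction $R$, and set
$$\iota=R\left(\frac{\sum_a\chi_a(\iota_a)\,\iota_a}{\sum_a\chi_a(\iota_a)}\right)\colon\cY\to\cX.$$

Near a point of $X$, identify $\cY$ with $\{h=0\}$ by one such embedding. In coordinates, $\iota_a={\rm id}+tw_a$. Extend each $w_a$ holomorphically to the ambient space. The same formula then extends $(\iota,t)$ to a local diffeomorphism $\varphi$ of $\cX\times\Delta$ over $\Delta$, equal to the identity at $t=0$. So $(\iota,t)$ is an embedding after shrinking, and $h\circ\varphi^{-1}$ is a local equation for its image.

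Let $(h',\varphi')$ be another choice. Composing with a holomorphic automorphism that is the identity at $t=0$, we may assume that it uses the same identification of $\cY$. Then $h'-h$ and the differences between the extensions of the $\iota_a$ lie in $(t)\cap(h)=t\cdot(h)$. By Hadamard's lemma, $h'\circ\varphi'^{-1}\circ\varphi$ is obtained from $h$ by a real $C^\infty$ matrix equal to $1$ at $t=0$.

A partition of unity now gives a $C^\infty$ map $s$ to $\bC^r$, defined near $X\subset\cX\times\Delta$, whose zero set is the image of $\cY$. Near each point of $X$,
\begin{equation}\label{normalform}
s\circ\varphi=Mh,\qquad M\textrm{ a real $C^\infty$ matrix with }M|_{t=0}=1.
\end{equation}
Fix finitely many compact polydisks $Q\subset\cX$ on which (\ref{normalform}) holds, with interiors covering $X$. Choose $b>0$ so that these interiors cover the compact set $\{|\pi|\leq2b\}$, and so that $\pi$ has a regular value of norm $b$. Let $s_t$ be the restriction of $s(\cdot,t)$ to this set. For small $t$, we have $|s_t|>b$ on its boundary.

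{\it Step 2: a ray of regular values.} Let $\bS$ be the unit sphere of $\bC^r$, and let $t>0$ be small. Suppose that $\varphi_t(x)$, with $x\in Q$, is a critical point of $s_t$ whose value is a positive multiple of $\theta\in\bS$. We have $M=1+O(t)$ and $d_xM=O(t)$. So $h/|h|=\theta+O(t)$, and
\begin{equation}\label{critical}
|\ell\circ d_xh|\leq Kt\,|h|
\end{equation}
for some complex linear form $\ell$ of norm one, with $K$ a fixed constant.

Let $E\subset\bS\times(0,\varepsilon)$ be the set of pairs $(h/|h|,t)$ coming from points of $Q$ where $h\neq0$ and (\ref{critical}) holds for some $\ell$. It is globally subanalytic. We claim that $\overline E\cap(\bS\times0)$ is nowhere dense in $\bS$.

Suppose not. The closure of the boundary of $E$ in $\bS\times(0,\varepsilon)$ meets $\bS\times0$ in dimension less than $\dim\bS$. So $E$ contains an open box $O\times(0,\varepsilon')$. Choose subanalytically a point $x(\theta,t)\in Q$ giving each $(\theta,t)$ in the box. For fixed $t$, it is differentiable in $\theta$ almost everywhere. Multiply $\ell$ by a phase so that ${\rm Re}\,\ell(\theta)=0$. Then some unit vector $w\in T_\theta\bS$ has ${\rm Re}\,\ell(w)=1$. Differentiate $h=|h|\theta$ along $w$ and apply ${\rm Re}\,\ell$:
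$$|h|={\rm Re}\,\ell\big(d_xh\,(d_\theta x(w))\big)\leq Kt\,|h|\,|d_\theta x|.$$
Hence $\int_O|d_\theta x|\geq{\rm vol}(O)/(Kt)$. On the other hand, along each coordinate line in $O$, each real coordinate of $x$ is bounded and piecewise monotone, with a number of pieces bounded independently of the line and of $t$. So the integral is bounded as $t\to0$, by Fubini's theorem. This contradiction proves the claim.

Choose $\theta$ outside these finitely many closed, nowhere dense sets, with $b\theta$ a regular value of $\pi$. For small $t>0$, the segment $(0,b]\,\theta$ consists of regular values of $s_t$. The value $0$ is regular too, since $Y_t$ is smooth. By Ehresmann's theorem, $\iota(Y_t)=s_t^{-1}(0)$ is isotopic to $s_t^{-1}(b\theta)$. Letting $t\to0$, this is in turn isotopic to $\pi^{-1}(b\theta)$.
\end{proof}

\begin{theorem}\label{unique}
Let $X$ be a polync variety with $\omega_X\simeq\cO_X$ and $\cT^1_X$ globally generated. Then the smooth germ $C$ is the only irreducible component of $\Def_X$ whose general fiber is smooth. In particular, the smooth fibers of any two smoothings of $X$ are deformation equivalent.
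\end{theorem}

\begin{proof}
The family $\cX\to C$ is a regular smoothing by Corollary \ref{iff}. Suppose another component has smooth general fiber. Then there is an arc $\Delta\to\Def_X$, not contained in $C$, which induces a smoothing $\cY\to\Delta$.

Extend a slab class $\gamma$ to $\cX$, and pull it back by the map of Proposition \ref{isotopy}. The result extends $\gamma$ to $\cY$. By Proposition \ref{vanish}, it vanishes on $Y_t$ for small $t>0$, and hence for all small $t\neq0$. So $\per(\gamma)=0$ on $\Delta$. Thus the arc lies in $C$, a contradiction. The last assertion holds because the smooth fibers over $C$ are parameterized by a connected open set.
\end{proof}

We do not determine the remaining components of $\Def_X$.

\section{Examples}

Let $X_0=\{xyzw=0\}\subset\bP^3$. Here $D$ is a union of six lines and $\cL=\cO_D(4)$. Blow up a smooth point $p\in D$ on one of the two planes through it, and reglue along the strict transform. This keeps the dualizing sheaf trivial and replaces $\cL$ by $\cL(-p)$.

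\begin{example}[A singular Kuranishi space]
Let $T\subset D$ be the triangle in $\{w=0\}$, and let $q$ be a general quartic. Obtain $X$ by blowing up the twelve points of $T\cap\{q=0\}$ on the plane $\{w=0\}$. Then $q$ generates $\cL$ along $T$, and $w^4$ generates it elsewhere. The kernel of $\cL\to\cL|_T\simeq\cO_T$ is $\cO(3)$ on the three remaining lines. So $X$ is not $d$-semistable, and
$$h^0(\cT^1_X)=11,\qquad h^1(\cT^1_X)=1.$$

A transverse section has zeros on the three lines outside $T$ and none on $T$. So $H^0(\Lambda_\xi)$ is generated by the indicator function of the blown-up plane. Its slab class is nonzero on each of the other planes, so $\dim\gr^1_FN=1$. The space $\gr^1_FH^2(X)$ consists of the tuples of classes on the components whose degrees on the double curves match, and has dimension $11$. Hence $\Def_X$ has embedding dimension $22$. Its unique smoothing component is smooth of dimension $21$, and carries a regular smoothing. Products with this surface give similar examples that are not normal crossing.
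\end{example}

\begin{example}[No coloring]
Let $\Gamma$ be a nodal cubic and $E$ an elliptic curve. Let $X$ be the quotient of $\Gamma^3\times E$ by $\bZ/3$, acting by cyclic permutation on $\Gamma^3$ and by a nontrivial translation on $E$. The action is free and preserves a generator of the dualizing sheaf. Here $D\simeq\Gamma^2\times E$ is connected and $\cL$ is trivial, but $\nu$ has fibers with three points. So $X$ is not colorable. By Corollary \ref{dss} it has a smoothing, but no regular smoothing over a base of any dimension. Theorem \ref{main} still applies.
\end{example}

One might hope that every section of $\cT^1_X$ is the local class of an arc, for any $K$-trivial polync variety. This holds to first order by Proposition \ref{local}, but can fail at second order.

\begin{example}[An obstructed local class]
Obtain $X$ from $X_0$ by blowing up six points of the line $\ell=\{x=y=0\}$, so that $\cL|_\ell\simeq\cO(-2)$. The quartic $\xi=(x+y)w^3$ vanishes on $\ell$, and so defines a section of $\cL$. Let $X_1$ be any first-order deformation with local class $\xi$. We compute the restriction of $\oob(X_1)$ to $\ell$.

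Let $P=[0:0:0:1]$. The section $\xi$ vanishes identically on $D$ near $\ell\setminus P$, so there we can choose trivial local liftings. Their differences vanish, as in the proof of Corollary \ref{dss}. Near $P$, choose the lifting $xyz=\lambda(x+y)$. Where $z\neq0$, it reads
$$z\,(x-\lambda/z)(y-\lambda/z)=\lambda^2/z,$$
and so differs from a trivial lifting by $1/z$. Thus $\oob(X_1)|_\ell\in H^1(\bP^1,\cO(-2))$ is the class of a principal part with a simple pole at $P$. It is nonzero, because $H^0(\bP^1,\cO(-1))=0$.

So no arc in $\Def_X$ has local class $\xi$, and no smooth subgerm has tangent space surjecting onto $H^0(\cT^1_X)$. The hypothesis on $\cT^1_X$ in Theorem \ref{main} therefore cannot be omitted.
\end{example}

\end{document}
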